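\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Ex}[Lemma]{Example}
\newenvironment{Proof}[1][Proof]
  {\noindent{\sc #1.}\ }{~\rule{1ex}{1ex}\par\medskip}
\newcommand{\N}{\mathbb N}
\newcommand{\No}{{\mathbb N}_0}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Mc}{\mathcal M}
\newcommand{\m}{\mathfrak m}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of the Herbera--P\v r\'\i hoda realization theorem
for monoids defined by inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Herbera and P\v r\'\i hoda constructed semilocal algebras whose countably
generated projective right modules are described by a prescribed system of
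linear inequalities and congruences, and whose countably generated projective
left modules are described by the reversed system. We give a short
self-contained proof of their theorem. The Gerasimov--Sakhaev ring, and the
classification of its projective modules, are replaced by a computation with
affine maps at the two ends of an interval. The proof also shows that the base
field need not be extended.
\end{abstract}

Lazard \cite{lazard} proved that a projective module over a commutative ring
is finitely generated if it is so modulo the Jacobson radical. Gerasimov and
Sakhaev \cite{GS} found a noncommutative semilocal ring for which this is
false. Herbera and P\v r\'\i hoda \cite[Theorem~1.6]{HP2} later made that
example part of a general pattern. Take a finite system of homogeneous linear
inequalities and congruences, and suppose that it has a solution in positive
integers at which all the inequalities are equalities. Then the system
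describes the countably generated projective right modules over some semilocal
algebra, and the reversed system describes the left ones.

The only proof of this theorem that we know of is the original one, and it
rests on several substantial results. For the inequalities it uses the ring of
\cite{GS}, which is a universal localization, together with the classification
of its projective modules by Dubrovin, P\v r\'\i hoda and Puninski \cite{DPP}.
For the congruences it uses the noetherian realization theorem of \cite{HP1}.
It also depends on P\v r\'\i hoda's theorem that projective modules are
determined by their radical factors \cite{P1}, and on the correspondence
between left and right projective modules of \cite{FHS}.

The proof below needs none of these results. Beyond elementary module theory,
we quote only that a skew polynomial ring over a field has a division ring of
fractions. The main point is to let the nonzero elements of such a division
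ring act on the irrational numbers by increasing maps, and to fix an interval.
The elements that move neither endpoint to the left form a ring, and those that
push the interval past itself form an ideal. The quotient realizes the basic
inequality $t_1\ge t_2$. Two affine maps produce all the projective modules
that should exist, and comparing values at an endpoint excludes the others.

The plan of taking one ring for each condition and gluing by a pullback is that
of \cite{HP1,HP2}. Our ring for the basic inequality also has close
predecessors. The use of affine maps at an irrational point comes from
Dubrovin's nearly simple chain domain \cite{Dub}, and our ring is modelled on
the endomorphism rings of cyclic modules over such domains. Their projective
modules are known from work of Puninski \cite{Pun}, P\v r\'\i hoda \cite{Padd},
and Dubrovin and Puninski \cite{DP}. Our contribution is a description in which
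both the construction and the dimensions of all countably generated projective
modules can be checked directly, without any theory of chain domains or
uniserial modules.

In \S\ref{prelim} we fix the notation and state the theorem. Section
\ref{lifting} contains three known elementary lemmas, with their proofs. In
\S\ref{examples} we construct a ring for one congruence and a ring for one
inequality, and in \S\ref{realizing} we glue them.

\section{Preliminaries and main result}\label{prelim}

Rings and their morphisms are unital, and $F$ is a fixed field. We write
$\N=\{1,2,\dots\}$, $\No=\N\cup\{0\}$ and $\No^*=\No\cup\{\infty\}$, with
$0\cdot\infty=0$. Vectors are ordered componentwise.

\subsection{Monoids of projectives and their dimensions}

The isomorphism classes of countably generated projective right $R$-modules
form a monoid $V^*(R_R)$ under direct sum. The classes of those that embed
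purely in a finitely generated projective module form the submonoid $W(R_R)$,
and the finitely generated ones form $V(R)$. Left modules give $V^*({}_RR)$ and
$W({}_RR)$.

By a \emph{residue map} we mean an onto morphism of $F$-algebras
\[\varphi\colon R\to S=M_{n_1}(F)\times\dots\times M_{n_k}(F)\]
whose kernel is the Jacobson radical $J=J(R)$; in particular, $R$ is then
semilocal. As $S$ is semisimple, an onto morphism $\varphi$ is a residue map as
soon as all elements of $\varphi^{-1}(1)$ are units. The \emph{dimension}
$\dim_\varphi P\in(\No^*)^k$ of a countably generated projective right module
$P$ lists the multiplicities of the $k$ simple $S$-modules in $P/PJ$, and
likewise on the left. Thus $\dim_\varphi R=(n_1,\dots,n_k)$. We usually omit
the subscript.

We consider square matrices of three \emph{types}: countable and column-finite,
countable and row-finite, and finite. Idempotent matrices of these types
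represent the elements of $V^*(R_R)$, $V^*({}_RR)$ and $V(R)$, respectively.
The dimension $\dim e$ of the module represented by $e$ is the list of the
ranks over $F$ of the $k$ components of $\varphi(e)$. Erasing the division of a
matrix into blocks, we see that the three sets of dimensions do not change when
$R$ and $\varphi$ are replaced by $M_N(R)$ and $M_N(\varphi)$.

\subsection{The realization theorem}

\begin{Def}
A submonoid $M$ of $(\No^*)^k$ is \emph{defined by a system of inequalities} if
it consists of the vectors $\bt$ that satisfy finitely many given conditions,
each of one of the forms
\[\bc\cdot\bt\in m\No^*\qquad\text{or}\qquad\ba\cdot\bt\ge\bb\cdot\bt,\]
where $\ba,\bb,\bc\in\No^k$ and $m\ge2$ is an integer. The \emph{dual monoid}
$D(M)$, which depends on the system, is obtained by keeping the congruences and
reversing the inequalities.
\end{Def}

The following is \cite[Theorem~1.6]{HP2}, except that there $S$ is a product of
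matrix rings over some field extension $E$ of $F$, whereas here $E=F$.

\begin{Th}\label{main}
Let $M\subseteq(\No^*)^k$ be defined by a system of inequalities, and suppose
that $\bn=(n_1,\dots,n_k)\in\N^k$ lies in $M\cap D(M)$. Then there are a
semilocal $F$-algebra $R$ and an onto morphism of $F$-algebras
$\varphi\colon R\to S=M_{n_1}(F)\times\dots\times M_{n_k}(F)$, with kernel
$J(R)$, such that
\begin{gather*}
\dim_\varphi V^*(R_R)=M,\qquad \dim_\varphi V^*({}_RR)=D(M),\\
\dim_\varphi W(R_R)=M\cap\No^k,\qquad \dim_\varphi W({}_RR)=D(M)\cap\No^k,\\
\dim_\varphi V(R)=M\cap D(M)\cap\No^k.
\end{gather*}
\end{Th}

\section{Lifting modulo the Jacobson radical}\label{lifting}

In this section $\varphi\colon R\to S$ is any residue map. The first lemma
holds equally for left modules. Its part (i) is a special case of
\cite[Proposition~6.1]{FHS}.

\begin{Lemma}\label{pure}
Let $P$ and $Q$ be countably generated projective right $R$-modules.
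\begin{itemize}
\item[(i)] $P$ embeds purely in $Q$ if and only if $\dim P\le\dim Q$.
\item[(ii)] If $a\in\No$ and $\dim R^a\le\dim P$, then $R^a$ is isomorphic to a
direct summand of $P$.
\end{itemize}
\end{Lemma}

\begin{Proof}
(i) A pure embedding stays injective modulo $J$. Conversely, if
$\dim P\le\dim Q$, then $P/PJ$ is a direct summand of $Q/QJ$. By projectivity
there are $f\colon P\to Q$ and $g\colon Q\to P$ such that $gf$ is the identity
modulo $J$. Write $P\oplus P'=R^{(\N)}$ and put $\theta=gf\oplus1_{P'}$. For
every $n$, the upper left $n\times n$ corner of the matrix of $\theta$ is the
identity modulo $J$, hence invertible. So the restriction of $\theta$ to each
$R^n$ is a split monomorphism. Therefore $\theta\otimes_RL$ is injective for
every left module $L$, and so is $f\otimes_RL$.

(ii) An epimorphism $P\to(R/J)^a$ lifts to a map $P\to R^a$, which is onto by
Nakayama's lemma and therefore splits.
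\end{Proof}

The relation $yx=0$ in the next lemma comes from Sakhaev and Z\"oschinger (see
\cite{Z} and the introduction of \cite{DPP}), and the use of sequences with
$f_{n+1}f_n=f_n$ from Lazard \cite{lazard}.

\begin{Lemma}\label{xy}
Let $S=F\times F$, and let $x,y\in R$ satisfy $\varphi(x)=(1,0)$,
$\varphi(y)=(0,1)$ and $yx=0$. Then $(1,0)\in\dim V^*(R_R)$ and
$(0,1)\in\dim V^*({}_RR)$.
\end{Lemma}

\begin{Proof}
The element $u=x+y$ is a unit and $ux=x^2$. Put $f_0=0$ and
$f_n=u^{-n-1}xu^n$ for $n\ge1$. Then $f_{n+1}f_n=f_n$, and hence $f_mf_n=f_n$
whenever $m>n$. Each element $p$ of the right ideal $P=\bigcup_nf_nR$ satisfies
$f_np=p$ for all large $n$, so
\[p=\sum_{n\ge1}f_{n+1}\cdot(f_n-f_{n-1})p,\]
where $(f_n-f_{n-1})p=0$ for almost all $n$. By the dual basis lemma, $P$ is
projective. From $f_np=p$ we also get $P\cap J=PJ$, so
$P/PJ\cong\varphi(P)=F\times0$. For left modules, pass to the opposite ring and
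interchange $x$ and $y$.
\end{Proof}

The last lemma is the matrix identity behind Milnor patching
\cite[\S2]{milnor}. Let $\Mc(R)$ be the ring of countable column-finite
matrices, or of countable row-finite matrices, or of $n\times n$ matrices over
$R$.

\begin{Lemma}\label{lift}
Let $e\in\Mc(S)$ and $f\in\Mc(R)$ be idempotents of the same dimension. Then
$\diag(e,0)$ is the image under $\varphi$ of an idempotent of $M_2(\Mc(R))$.
\end{Lemma}

\begin{Proof}
The idempotents $e$ and $\bar f=\varphi(f)$ represent isomorphic $S$-modules.
So there are $a\in e\Mc(S)\bar f$ and $b\in\bar f\Mc(S)e$ with $ab=e$ and
$ba=\bar f$. The matrix
\[w=\begin{pmatrix}1&a\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-b&1\end{pmatrix}
\begin{pmatrix}1&a\\0&1\end{pmatrix}
=\begin{pmatrix}1-e&a\\-b&1-\bar f\end{pmatrix}\]
satisfies $w\diag(0,\bar f)=\diag(e,0)w$. Lifting $a$ and $b$ to $\Mc(R)$ in
the three factors gives an invertible lift $\tilde w$ of $w$. The required
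idempotent is $\tilde w\diag(0,f)\tilde w^{-1}$.
\end{Proof}

\section{Two examples}\label{examples}

Let $\sigma$ be an endomorphism of a field $K$. The skew polynomial ring
$K[X;\sigma]=\bigoplus_{j\ge0}KX^j$, in which $Xa=\sigma(a)X$, is a principal
left ideal domain by the division algorithm. It therefore has a division ring
of left fractions $p^{-1}q$ \cite[\S\S1.3 and 2.1]{cohn}. Both examples start
from such a division ring.

The first one takes the place of the semilocal principal ideal domains of
\cite{HP1}. It is the classical specialization of a cyclic division algebra to
a matrix algebra.

\begin{Ex}\label{congruence}
For each $m\ge2$ there is an $F$-algebra $C=C_m$ with a residue map
$C\to M_m(F)$ such that
\[\dim V^*(C_C)=\dim V^*({}_CC)=m\No^*\qquad\text{and}\qquad\dim V(C)=m\No.\]
\end{Ex}

\begin{Proof}
Let $\sigma$ permute the variables of $K=F(z_1,\dots,z_m)$ cyclically, and let
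$\Pi$ be the permutation matrix with
$\Pi\diag(c_1,\dots,c_m)\Pi^{-1}=\diag(c_2,\dots,c_m,c_1)$. With a new variable
$z$, define a morphism $K[X;\sigma]\to M_m(K(z))$ by
\[a\mapsto\diag(a,\sigma(a),\dots,\sigma^{m-1}(a))\quad(a\in K),
\qquad X\mapsto z\Pi.\]
A nonzero element goes to a polynomial in $z$ whose leading coefficient is an
invertible matrix, so its image has nonzero determinant. Hence the division
ring of fractions $\Delta$ of $K[X;\sigma]$ embeds in $M_m(K(z))$.

Let $\Lambda$ be the local ring of rational functions defined at the point
$(z_1,\dots,z_m,z)=(1,0,\dots,0,1)$, and put $C=\Delta\cap M_m(\Lambda)$.
Evaluation at this point is a morphism $C\to M_m(F)$. It sends $z_1$ to
$\diag(1,0,\dots,0)$ and $X$ to $\Pi$, and these matrices generate $M_m(F)$. An
element that is sent to $1$ is invertible both in $\Delta$ and in
$M_m(\Lambda)$, hence in $C$. So evaluation is a residue map.

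Free modules give all the dimensions listed. If $P$ is a projective right
module of finite dimension $r$, then $P^m$ and $C^r$ have the same dimension,
so each embeds purely in the other by Lemma~\ref{pure}(i). Tensoring with
$\Delta$ shows that the vector spaces $(P\otimes_C\Delta)^m$ and $\Delta^r$ are
isomorphic. Hence $m$ divides $r$. The same argument applies on the left.
\end{Proof}

For the second example, let $\Delta$ be the division ring of fractions of
$F(z)[X;\sigma]$, where $\sigma$ fixes $F$ and $\sigma(z)=z^3$. Let $\Omega$ be
the ordered set of irrational real numbers. We need a valuation on $\Delta$
whose values are order automorphisms of $\Omega$; valuations of this kind are
studied in \cite{mathiak}.

\begin{Lemma}\label{valuation}
There is a morphism $d\mapsto v_d$ from $\Delta^\times$ to the group of
increasing bijections of $\Omega$, trivial on $F^\times$, with $v_z(s)=s+1$ and
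$v_X(s)=3s$. With the convention $v_0(s)=+\infty$, it has the following
properties for all $d,d'\in\Delta$ and $s\in\Omega$.
\begin{itemize}
\item[(i)] $v_{d+d'}(s)\ge\min\{v_d(s),v_{d'}(s)\}$.
\item[(ii)] If $v_d(s)=s$, then $v_{d-\lambda}(s)>s$ for some $\lambda\in F$.
\end{itemize}
\end{Lemma}

\begin{Proof}
The monomials $z^iX^j$, with $i,j\ge0$, are an $F$-basis of a subalgebra $A$.
By clearing denominators we see that $\Delta$ is also the ring of left
fractions of $A$. Identify $z^iX^j$ with the map $s\mapsto3^js+i$ of $\Omega$.
Since $Xz=z^3X$, the product of monomials is their composition. For
$0\ne p\in A$ put
\[v_p(s)=\min\{\mu(s)\mid\mu\text{ is a monomial occurring in }p\}.\]
This is an increasing bijection of $\Omega$, whose inverse is the maximum of
the maps $\mu^{-1}$. Distinct monomials take distinct values at an irrational
$s$, so the minimum is attained by exactly one monomial. We call it the leading
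monomial of $p$ at $s$.

Let $\nu$ be the leading monomial of $q\ne0$ at $s$, and $\mu$ that of $p\ne0$
at $\nu(s)$. If $\mu'$ occurs in $p$ and $\nu'$ in $q$, then
$\mu'\nu'(s)\ge\mu'\nu(s)\ge\mu\nu(s)$, with equality throughout only for
$\nu'=\nu$ and $\mu'=\mu$. So $\mu\nu$ does not cancel in $pq$, and
$v_{pq}=v_pv_q$. This morphism of monoids extends to the group of fractions
$\Delta^\times$ by $v_{p^{-1}q}=v_p^{-1}v_q$.

Property (i) is clear in $A$, and follows in $\Delta$ by taking a common left
denominator. For (ii), write $d=p^{-1}q$. Then $v_p(s)=v_q(s)$, so $p$ and $q$
have the same leading monomial at $s$. Choose $\lambda$ so that this monomial
cancels in $q-\lambda p$. Then $v_{q-\lambda p}(s)>v_p(s)$, that is,
$v_{d-\lambda}(s)>s$.
\end{Proof}

\begin{Ex}\label{inequality}
There is an $F$-algebra $T$ with a residue map $T\to F\times F$ such that
\[\dim V^*(T_T)=\{(a,b)\in(\No^*)^2\mid a\ge b\},\qquad
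\dim V^*({}_TT)=\{(a,b)\in(\No^*)^2\mid a\le b\},\]
and $\dim V(T)=\{(a,a)\mid a\in\No\}$.
\end{Ex}

\begin{Proof}
\textbf{Step 1.} \emph{The ring.} For $s\in\Omega$ put
\[\Oc_s=\{d\in\Delta\mid v_d(s)\ge s\},\qquad
\m_s=\{d\in\Delta\mid v_d(s)>s\}.\]
By Lemma~\ref{valuation}, $\Oc_s$ is a subalgebra of $\Delta$, $\m_s$ is an
ideal of it, and $\Oc_s=F\oplus\m_s$. An element of $\Oc_s\setminus\m_s$ fixes
$s$, as does its inverse, so it is a unit of $\Oc_s$.

Let $\alpha=-\sqrt2$, $\beta=\sqrt2$ and
$I=\{d\in\Delta\mid v_d(\alpha)\ge\beta\}$. Then $I$ is an additive subgroup of
$\m_\alpha\cap\m_\beta$, and $\Oc_\beta I\Oc_\alpha\subseteq I$. So we may
define
\[T=(\Oc_\alpha\cap\Oc_\beta)/I,\qquad
\pi\colon T\to\Oc_\beta/\m_\beta\times\Oc_\alpha/\m_\alpha=F\times F.\]
An element of $\Oc_\alpha\cap\Oc_\beta$ with both residues equal to $1$ has its
inverse in both rings. Hence $\pi$ is a residue map provided it is onto, and
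the next step shows that it is.

\smallskip\noindent
\textbf{Step 2.} \emph{All the dimensions listed occur.} Let $g=X^{-1}z^2$ and
$h=z^2X$, so that
\[v_g(s)=(s+2)/3,\qquad v_h(s)=3s+2,\qquad v_{hg}(s)=s+4.\]
From $\alpha<-1<1<\beta<\alpha+4$ we get
\[g,\,h^{-1}\in\m_\alpha,\qquad g^{-1},\,h\in\m_\beta,\qquad hg\in I.\]
Put
\[x=g(1+g)^{-1}=(1+g^{-1})^{-1},\qquad y=(1+h)^{-1}h=(1+h^{-1})^{-1}.\]
These expressions show that $x\in\m_\alpha\cap(1+\m_\beta)$ and
$y\in\m_\beta\cap(1+\m_\alpha)$. So the classes of $x$ and $y$ in $T$ have
residues $(1,0)$ and $(0,1)$, and $\pi$ is onto. Moreover,
\[yx=(1+h)^{-1}\cdot hg\cdot(1+g)^{-1}\in\Oc_\beta I\Oc_\alpha\subseteq I.\]
By Lemma~\ref{xy}, $T$ has a projective right module of dimension $(1,0)$ and a
projective left module of dimension $(0,1)$. Countable direct sums of copies of
these and of $T$ give all the dimensions listed.

\smallskip\noindent
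\textbf{Step 3.} \emph{No other dimension occurs.} Suppose that a countably
generated projective left module has dimension $(a,b)$ with $a>b$. Then $b$ is
finite. Splitting off $T^b$ by Lemma~\ref{pure}(ii) leaves a nonzero module
whose dimension has second coordinate $0$. Represent it by a row-finite
idempotent matrix over $T$, and lift this to a row-finite matrix $(e_{ij})$
over $\Oc_\alpha\cap\Oc_\beta$. All the $e_{ij}$ lie in $\m_\alpha$, and some
row $(d_j)$ has an entry outside $I$. Idempotence modulo $I$ gives
\[d_i=c_i+\sum_jd_je_{ji},\qquad c_i\in I.\]
Choose $i$ with $v_{d_i}(\alpha)$ least; then $v_{d_i}(\alpha)<\beta$. Every
nonzero term on the right has a greater value at $\alpha$, because
$v_{c_i}(\alpha)\ge\beta$ and
$v_{d_j}v_{e_{ji}}(\alpha)>v_{d_j}(\alpha)\ge v_{d_i}(\alpha)$. This
contradicts Lemma~\ref{valuation}(i).

In the same way, a right module of dimension $(a,b)$ with $a<b$ gives a
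column-finite matrix $(e_{ij})$ with entries in $\m_\beta$ and a column $(d_j)$
of it, with an entry outside $I$, such that
\[d_i=c_i+\sum_je_{ij}d_j,\qquad c_i\in I.\]
Among the nonzero entries of this column, choose $d_i$ with
$s=v_{d_i}^{-1}(\beta)$ greatest. Then $v_{d_j}(s)\ge\beta$ for all $j$. As
some $d_j$ lies outside $I$, it follows that $s>\alpha$. Every nonzero term on
the right has value greater than $\beta$ at $s$, because
$v_{c_i}(s)>v_{c_i}(\alpha)\ge\beta$ and
$v_{e_{ij}}v_{d_j}(s)\ge v_{e_{ij}}(\beta)>\beta$. Since $v_{d_i}(s)=\beta$,
this again contradicts Lemma~\ref{valuation}(i).

Finally, a finite idempotent matrix represents a right and a left module of the
same dimension $(a,b)$, so that $a=b$.
\end{Proof}

\section{Realizing a system of inequalities}\label{realizing}

It remains to glue the two examples, following \cite[\S5]{HP2}. We do so in a
single pullback, and for the three types of matrices at once.

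\medskip
\begin{Proof}[Proof of Theorem~\ref{main}]
Since $\bn\in M\cap D(M)$, we have $m\mid\bc\cdot\bn$ for each congruence of
the system and $\ba\cdot\bn=\bb\cdot\bn$ for each inequality. In particular,
$\ba=0$ if and only if $\bb=0$. After discarding the trivial conditions, we may
therefore assume that all the vectors $\ba,\bb,\bc$ are nonzero.

For $0\ne\ba\in\No^k$, let $\delta_\ba\colon S\to M_{\ba\cdot\bn}(F)$ send
$(s_1,\dots,s_k)$ to the block diagonal matrix with $a_i$ copies of each $s_i$.
Applied entrywise, it turns an idempotent matrix over $S$ of dimension $\bt$
into one of rank $\ba\cdot\bt$. To each condition $\gamma$ of the system we
attach the following data.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\gamma&B_\gamma&S_\gamma&j_\gamma\colon S\to S_\gamma&\bt_\gamma\\ \hline
\bc\cdot\bt\in m\No^*&M_{(\bc\cdot\bn)/m}(C_m)&M_{\bc\cdot\bn}(F)
 &\delta_\bc&\bc\cdot\bt\\
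\ba\cdot\bt\ge\bb\cdot\bt&M_{\ba\cdot\bn}(T)&M_{\ba\cdot\bn}(F)^2
 &(\delta_\ba,\delta_\bb)&(\ba\cdot\bt,\bb\cdot\bt)
\end{array}\]
Examples \ref{congruence} and \ref{inequality} provide residue maps
$\pi_\gamma\colon B_\gamma\to S_\gamma$, and $j_\gamma$ takes idempotents of
dimension $\bt$ to idempotents of dimension $\bt_\gamma$. Put
\[R=\Big\{(s,(r_\gamma))\in S\times\prod_\gamma B_\gamma\ \Big|\
\pi_\gamma(r_\gamma)=j_\gamma(s)\text{ for all }\gamma\Big\},\]
and let $\varphi\colon R\to S$ be the projection. It is onto because every
$\pi_\gamma$ is. An element $(1,(r_\gamma))$ of $R$ has the inverse
$(1,(r_\gamma^{-1}))$ in $R$. So $\varphi$ is a residue map.

Fix one of the three types of matrices, and let $\bt\in(\No^*)^k$, with
$\bt\in\No^k$ if the type is finite. We claim that, for matrices of this type,
\begin{quote}
\emph{$\bt$ is the dimension of an idempotent over $R$ if and only if, for
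every $\gamma$, $\bt_\gamma$ is the dimension of an idempotent over
$B_\gamma$.}
\end{quote}
An idempotent of dimension $\bt$ over $R$ projects to one of dimension
$\bt_\gamma$ over $B_\gamma$. Conversely, let $f_\gamma$ be idempotents of
dimension $\bt_\gamma$ over $B_\gamma$, and choose an idempotent $e$ of
dimension $\bt$ over $S$. If the type is finite, add zero rows and columns so
that all these matrices have the same size. By Lemma~\ref{lift},
$\diag(j_\gamma(e),0)$ lifts to an idempotent $e_\gamma$ over $B_\gamma$. Then
$(\diag(e,0),(e_\gamma))$ is an idempotent matrix over $R$ of dimension $\bt$.
It has the required type because there are only finitely many $\gamma$. This
proves the claim.

By Examples \ref{congruence} and \ref{inequality}, the claim for the three
types reads
\[\dim_\varphi V^*(R_R)=M,\quad\dim_\varphi V^*({}_RR)=D(M),\quad
\dim_\varphi V(R)=M\cap D(M)\cap\No^k.\]
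Since all $n_i$ are positive, Lemma~\ref{pure}(i) shows that a countably
generated projective module, right or left, embeds purely in a finitely
generated projective module if and only if its dimension lies in $\No^k$. This
gives the formulas for $W(R_R)$ and $W({}_RR)$.
\end{Proof}

\end{document}
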